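\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Period torsors of Nori motives and local Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cassou-Nogu\`es and Morin related the degree two invariant of the period torsor of an orthogonal Nori motive, over $\Q$ or a totally imaginary field, to its local Galois representations. We treat every number field, every linear algebraic group in place of the orthogonal group, and every finite central extension in place of the Pin extension. Two terms coming from the Hodge filtration appear, one at the finite places and one at the real places. Neither can be omitted, and the first corrects the earlier formula above $2$. We then obtain the isomorphism class of the period torsor over each completion, hence over the number field when the group satisfies the Hasse principle. For motives with compatible realizations we assemble the local terms into a global formula of Serre--Fr\"ohlich type.
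\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a number field with an embedding $\sigma:E\to\C$, and let $\cG_E$ be the motivic Galois group of Nori's category of mixed motives over $E$ with coefficients in $E$. If $G$ is a linear algebraic group over $E$, we call a morphism $f:\cG_E\to G$ a \emph{$G$-motive}. An orthogonal motive $(M,q)$ with Betti form $q_B$ is thus an $\mathbf O(q_B)$-motive. The isomorphisms between the Betti and de Rham realizations of $f$ form a $G$-torsor $\fP_f$ over $E$, the period torsor.

We write $\Gamma_K$ for the absolute Galois group of a field $K$. Each place $\lambda$ of $E$ gives a representation $r_\lambda$ of $\Gamma_\lambda=\Gamma_{E_\lambda}$. For finite $\lambda$ it is the restriction of the $\lambda$-adic realization $\rho_\lambda:\Gamma_E\to G(E_\lambda)$. For real $\lambda$ it is given by complex conjugation $F_\lambda$ on Betti cohomology taken along $\lambda$. For an orthogonal motive, and for $E=\Q$ or $E$ totally imaginary, Cassou-Nogu\`es and Morin \cite[Theorem 1.4]{CM} state the formula
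\begin{equation}\label{CM}
\delta^2_q(\fP_M)=\sum_\lambda\bigl(sw_2(r_\lambda)+sp_2(r_\lambda)\bigr).
\end{equation}
The left side is the obstruction to lifting the period torsor to the Pin group, which they express through the Hasse--Witt invariants of $q_B$ and $q_{dR}$. The right side is made of Stiefel--Whitney and spinor classes. We remove the restrictions on the field and on the group, and we find that the Hodge filtration contributes to the formula.

Fix a central extension of algebraic groups over $E$ with finite kernel,
\begin{equation}\label{ext}
1\longrightarrow A\longrightarrow\widetilde G\longrightarrow G\longrightarrow1.
\end{equation}
It gives boundary classes $\delta(\fP_f)\in H^2(E,A)$ and $\partial(r_\lambda)\in H^2(E_\lambda,A)$. Let $Y$ be the Pontryagin dual of the character group of $A$. Local duality gives an injection $\inv_\lambda$ of $H^2(E_\lambda,A)$ into the coinvariants $Y_{\Gamma_\lambda}$, and every cocharacter $\nu$ of $G$ has a class $[\nu]\in Y$ (Section \ref{s-ext}). Let $\mu$ be the Hodge cocharacter of the de Rham realization. For real $\lambda$, let $\mu_\lambda$ be the Hodge cocharacter of the Betti realization taken along $\sigma$, with coefficients extended along $\lambda$. Finally let $e_p\in\widehat\Z$ be the idempotent of the factor $\Z_p$.

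\begin{thm}\label{main}
For every number field $E$, every $G$-motive $f$ and every extension \eqref{ext}, we have
\[
\inv_\lambda\delta(\fP_f)=\inv_\lambda\partial(r_\lambda)+
\begin{cases}
[E_\lambda:\Q_p]\,e_p[\mu]&\text{if }\lambda\mid p,\\
[\mu]-[\mu_\lambda]&\text{if $\lambda$ is real.}
\end{cases}
\]
In particular almost all $\partial(r_\lambda)$ vanish, and in $Y_{\Gamma_E}$ we have the reciprocity law
\[
\sum_\lambda\inv_\lambda\partial(r_\lambda)=-[E:\Q][\mu]+\sum_{\lambda\ \mathrm{real}}([\mu_\lambda]-[\mu]).
\]
\end{thm}

The group need not be connected or reductive, and the motive may be mixed and have any reduction. At the finite places (Section \ref{s-finite}) we follow the method that T.~Saito \cite{S95} used for orthogonal Hodge--Tate representations. At the real places (Section \ref{s-real}) we use the uniqueness of the compact form attached to a polarization, as in \cite[\S\S4--5]{DM}. The resulting cocycle is familiar from Langlands's conjugation of Shimura varieties \cite{L}.

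In Section \ref{s-main} we first specialize to the Pin extension. For an orthogonal motive put $h=\sum_{i>0}i\dim\gr^iM_{dR}$. For real $\lambda$, define $h_\lambda$ in the same way from the Hodge filtration of $M_B\otimes_{E,\lambda}\C$.

\begin{thm}\label{orth}
For every orthogonal Nori motive $(M,q)$ over every number field $E$,
\[
\delta^2_q(\fP_M)=\sum_\lambda\bigl(sw_2(r_\lambda)+sp_2(r_\lambda)\bigr)+h\cdot(-1,-1)+\sum_{\lambda\ \mathrm{real}}h_\lambda\cdot(-1,-1)_\lambda
\]
in $\bigoplus_\lambda H^2(E_\lambda,\Z/2\Z)$.
\end{thm}

So \eqref{CM} holds exactly when $h[E_\lambda:\Q_2]$ is even for all $\lambda\mid2$ and $h_\lambda\equiv h\bmod2$ for all real $\lambda$. Each condition can fail. The first fails for $\Q(1)\oplus\Q(-1)$ over $\Q$, so that \eqref{CM}, as stated in the November 2015 version of \cite{CM}, needs this correction.

We then pass from the invariants to the torsor itself. Suppose that $G$ is connected, with algebraic fundamental group $\pi_1(G)$. Letting \eqref{ext} vary, we attach an invariant $\kappa\in\pi_1(G)_{\Gamma_\lambda}\otimes\widehat\Z$ to every $G$-torsor over $E_\lambda$, and also to every continuous representation $\Gamma_\lambda\to G(E_\lambda)$.

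\begin{thm}\label{torsor}
Let $f$ be a $G$-motive with $G$ connected.
\begin{enumerate}
\item If $\lambda\mid p$, then $\fP_f\otimes E_\lambda$ is the only $G$-torsor with invariant $\kappa(r_\lambda)+[E_\lambda:\Q_p]\,e_p[\mu]$.
\item If $\lambda$ is real, then $\fP_f\otimes E_\lambda$ is given by the cocycle $F_\lambda\,\mu(-1)\mu_\lambda(-1)$, where $\mu$ and $\mu_\lambda$ are the commuting representatives constructed in Proposition \ref{real}.
\end{enumerate}
If $G$ satisfies the Hasse principle, these local classes determine $\fP_f$.
\end{thm}

This applies for instance when $G$ is simply connected, adjoint, or an inner form of a split group. Part (2) holds for every $G$, and Theorem \ref{disconnected} extends part (1) to disconnected groups. For crystalline representations, a description of the local torsor in terms of Frobenius was conjectured by Rapoport and Zink and obtained by Wintenberger \cite{W}. Milne \cite{M} studied local characterizations of the period torsor for abelian motives.

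In Section \ref{s-global} we ask when the local Stiefel--Whitney classes come from a single global representation. Let $\chi_\ell$ be the cyclotomic character, and let $c_\ell\in H^2(E,\Z/2\Z)$ be the obstruction to its having a square root with values in $\overline\Q_\ell^\times$. Write $sp$ for the spinor norm. For $\lambda\mid\ell$ put
\[
s_\lambda=(sp\circ\rho_\lambda)\chi_\ell^h:\Gamma_E\longrightarrow E_\lambda^\times/E_\lambda^{\times2}.
\]
For real $\lambda$, let $s_\lambda$ send complex conjugation to $(-1)^hsp(F_\lambda)$. The hypotheses below are explained in Definition \ref{hyp}.

\begin{thm}\label{global}
Let $(M,q)$ be an orthogonal motive and let $\lambda\mid\ell$ be any finite place.
\begin{enumerate}
\item If $M$ is compatible, or is cut out by an algebraic correspondence in $h^{2i}(V)(i)$ for a smooth projective $V$, then $\delta^1_q(\fP_M)=sw_1(\rho_\lambda)$.
\item If $M$ is compatible and parallel, or is of Chow type over $\Q$, then
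\[
\delta^2_q(\fP_M)=sw_2(\rho_\lambda)+h\cdot c_\ell+\sum_vsp_2(s_v|_{\Gamma_v}).
\]
\item In \textup{(2)}, suppose that $1$ and $-1$ are not both eigenvalues of Frobenius, for a set of places of density one. Then all the $s_v$ come from one character $s:\Gamma_E\to E^\times/E^{\times2}$ with open kernel, and
\[
\delta^2_q(\fP_M)=sw_2(\rho_\lambda)+sp_2(s)+h\cdot c_\ell.
\]
\end{enumerate}
\end{thm}

For middle cohomology, part (1) is in \cite[Theorem 1.4]{CM}, and we use the same argument. The last formula has the shape of Fr\"ohlich's formula for Artin motives \cite{F}, of Quer's formula for modular abelian varieties \cite{Q}, and of the identity proposed by Saito \cite{S13} for middle cohomology.

Theorems \ref{main}--\ref{torsor} hold for all Nori motives. We have not been able to prove Theorem \ref{global} in that generality. Already its part (1) is equivalent to the independence of $\det\rho_\lambda$ from $\lambda$. Nor do we compute the global class of $\fP_f$ when the Hasse principle fails. Section \ref{s-ex} gives an example for each Hodge term, and a non-trivial period torsor all of whose local invariants vanish.

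\tableofcontents

\section{Preliminaries}

\subsection{Central extensions}\label{s-ext}

Consider an extension \eqref{ext} over a field $K$ of characteristic $0$, and let $n\geq1$ kill $A$. A right $G$-torsor $P$ and a point $y\in P(\overline K)$ give a cocycle $z$ by ${}^gy=y\,z(g)$. If $\tilde z$ is a locally constant lift of $z$ to $\widetilde G(\overline K)$, then $\delta(P)=\delta(z)\in H^2(K,A)$ is the class of
\begin{equation}\label{cob}
(g,g')\longmapsto\tilde z(g)\;{}^g\tilde z(g')\;\tilde z(gg')^{-1}.
\end{equation}
Twisting \eqref{ext} by $z$ gives an extension of the inner form ${}_zG$ by the same group $A$. For a cocycle $z'$ in ${}_zG$ we have \cite[I.5.7]{SG}
\begin{equation}\label{add}
\delta(z'z)=\delta(z')+\delta(z).
\end{equation}

Put $Y=\Hom(X^*(A),\Q/\Z)$. Let $\nu$ be a cocharacter of $G$ over an algebraically closed field. Then $\nu^n$ has a unique lift $\tilde\nu:\Gm\to\widetilde G$, and $\tilde\nu$ maps the group $\boldsymbol\mu_n$ of roots of unity into $A$. We define $[\nu]\in Y$ by
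\[
[\nu](\psi)=j/n\quad\text{if}\quad\psi(\tilde\nu(\zeta))=\zeta^j\ \text{ for all }\zeta\in\boldsymbol\mu_n.
\]
This class is invariant under conjugation, because $A$ is central. It is therefore also defined for cocharacters of ${}_zG$. It is additive on commuting cocharacters.

Let $K$ be $p$-adic or real. The group $Y_{\Gamma_K}$ is dual to the group of characters $\psi:A\to\Gm$ defined over $K$. We define $\inv:H^2(K,A)\to Y_{\Gamma_K}$ by $\inv(a)(\psi)=\inv_K(\psi_*a)$. It is injective by local duality.

Let $C$ be the completion of $\overline K$. The map $\widetilde G(C)\to G(C)$ is a surjective local homeomorphism, and $\Gamma_K$ is profinite. So a continuous cocycle $c:\Gamma_K\to G(C)$ has a continuous lift to $\widetilde G(C)$, and \eqref{cob} defines a class $\partial(c)\in H^2(K,A)$. This class does not change when $c(g)$ is replaced by $b\,c(g)\,{}^gb^{-1}$ with $b\in G(C)$. It equals $\delta(c)$ when $c$ is locally constant with values in $G(\overline K)$. A continuous homomorphism $r:\Gamma_K\to G(K)$ is a cocycle, so $\partial(r)$ is defined.

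\subsection{The Pin extension}\label{s-pin}

Let $G=\mathbf O(q)$ and let \eqref{ext} be the Pin extension used in \cite{CM,F}. For any field $K$ of characteristic $0$, a character $s:\Gamma_K\to K^\times/K^{\times2}$ with open kernel is an element of $H^1(K,\Z/2\Z)^{\otimes2}$. We write $sp_2(s)$ for its image under the cup product.

Now let $K$ be local and $r:\Gamma_K\to G(K)$ continuous. Put $sp_2(r)=sp_2(sp\circ r)$. The cocycle \eqref{cob} is the product of $\tilde r(g)\tilde r(g')\tilde r(gg')^{-1}$ and ${}^g\tilde r(g')\,\tilde r(g')^{-1}$. These represent $sw_2(r)$ and $sp_2(r)$, so that, as in \cite{S95},
\begin{equation}\label{pin}
\partial(r)=sw_2(r)+sp_2(r).
\end{equation}
On the maximal torus of $\mathbf{SO}(q)$ with eigenvalues $t_i^{\pm1}$, the spin cover extracts a square root of $\prod t_i$. Hence $[\nu]\in\frac12\Z/\Z$ is half the sum of the positive weights of $\nu$.

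\subsection{Nori motives}\label{s-nori}

We use the realization functors $H_B$, $H_{dR}$ and $H_\lambda$ on motives with coefficients in $E$, as defined in \cite[\S6.1]{CM}. A $G$-motive turns them into fiber functors on the representations of $G$, and $\fP_f=\mathbf{Isom}^\otimes(H_B,H_{dR})$. We need the following facts.

\begin{enumerate}
\item[(a)] An exact tensor filtration on a fiber functor of an algebraic group over a field of characteristic $0$ is split by a cocharacter defined over that field \cite{Z}. We choose such a cocharacter $\mu:\Gm\to\mathbf{Aut}(\fP_f)$ for the Hodge filtration, with $\mu(t)=t^i$ on $\gr^i$. It identifies $H_{dR}$ with $\gr H_{dR}$.
\item[(b)] For finite $\lambda$ there is a tensor isomorphism $H_\lambda\otimes_{E_\lambda}B_{dR}\simeq H_{dR}\otimes_EB_{dR}$ respecting filtrations and the action of $\Gamma_\lambda$; see \cite{DN} and \cite[\S6.1]{CM}.
\item[(c)] For real $\lambda$ there is a tensor isomorphism $H_\lambda\otimes\C\simeq H_{dR}\otimes_{E,\lambda}\C$ respecting Hodge filtrations. It identifies $H_{dR}\otimes_{E,\lambda}\R$ with the fixed part of $F_\lambda\otimes(\text{complex conjugation})$.
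\item[(d)] Nori motives have an exact tensor weight filtration $W$, inducing the weight filtration of each Hodge realization. A pure motive is a summand of a sum of motives $h^i(V)(j)$ with $V$ smooth and projective; see \cite{A} and \cite[\S10.2]{HMS}.
\end{enumerate}

For real $\lambda$, the element $F_\lambda$ lies in the twist of $G_\R$ by $\mathbf{Isom}^\otimes(H_B\otimes_{E,\lambda}\R,H_\lambda)$. The class $\partial(r_\lambda)$ is computed with the twisted extension.

\section{Twists by Hodge--Tate representations}\label{s-finite}

In this section $K$ is a finite extension of $\Q_p$ and $\chi=\chi_p$. The reciprocity map $\rec$ sends uniformizers to arithmetic Frobenius elements.

\subsection{The cyclotomic character}

Let $\xi_n=\partial(\chi)\in H^2(K,\boldsymbol\mu_n)$ be the class given by the Kummer extension of $\Gm$.

\begin{lem}\label{xi}
We have $n\inv_K(\xi_n)=[K:\Q_p]\,e_p$ in $\Z/n\Z$. In particular $\xi_2=(-1,-1)$.
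\end{lem}

\begin{proof}
The classes are compatible with restriction and with the power maps $\boldsymbol\mu_{nn'}\to\boldsymbol\mu_n$. So we may assume that $K=\Q_p$ and that $n$ is a prime power.

Put $u=1+p$ if $p$ is odd and $u=5$ if $p=2$. Write $\chi=\omega u^a$, where $\omega$ has finite order and $a:\Gamma_K\to\Z_p$ is a homomorphism. Hilbert's Theorem 90 gives $\partial(\omega)=0$, so $\xi_n=\partial(u^a)$. If $p\nmid n$, the cocycle $u^{a/n}$ lifts $u^a$, and $\xi_n=0$.

Let $n$ be a power of $p$. Write $a=a_0+na_1$ with $a_0(g)\in\{0,\dots,n-1\}$, and choose $v\in\overline K$ with $v^n=u$. Then $v^{a_0}u^{a_1}$ lifts $u^a$. The cochain $v^{a_0}$ is locally constant, so it contributes nothing in $H^2(K,\overline K^\times)$. The coboundary of $u^{a_1}$ is
\[
(g,g')\longmapsto u^{-(a_0(g)+a_0(g')-a_0(gg'))/n}.
\]
This is the opposite of the cyclic algebra defined by $u$ and the character $a/n$. That algebra has invariant $a(\rec u)/n$ by \cite[XIV, \S1]{SL}. Since $\chi(\rec u)=u^{-1}$, we have $a(\rec u)=-1$. Hence $\inv_K(\xi_n)=1/n$.
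\end{proof}

\subsection{The comparison formula}

\begin{prop}\label{finite}
Consider an extension \eqref{ext} over $K$. Let $z$ be a cocycle in $G(\overline K)$, and let $\nu$ be a cocharacter of $G_{\overline K}$ with $z(g)\,{}^g\nu\,z(g)^{-1}=\nu$ for all $g$. Then $c(g)=\nu(\chi(g))^{-1}z(g)$ is a continuous cocycle, and
\[
\inv\delta(z)=\inv\partial(c)+[K:\Q_p]\,e_p[\nu].
\]
\end{prop}

\begin{proof}
The condition on $\nu$ gives the cocycle relation. Choose a lift $\tilde z$ of $z$ and a continuous map $t:\Gamma_K\to C^\times$ with $t^n=\chi$. The uniqueness of $\tilde\nu$ gives $\tilde z(g)\,{}^g\tilde\nu\,\tilde z(g)^{-1}=\tilde\nu$. In particular $\tilde\nu:\boldsymbol\mu_n\to A$ is Galois equivariant. The map $\tilde c(g)=\tilde\nu(t(g))^{-1}\tilde z(g)$ lifts $c$, and
\[
\tilde c(g)\,{}^g\tilde c(g')\,\tilde c(gg')^{-1}
=\tilde\nu\bigl(t(g)\,{}^gt(g')\,t(gg')^{-1}\bigr)^{-1}\cdot\tilde z(g)\,{}^g\tilde z(g')\,\tilde z(gg')^{-1}.
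\]
Thus $\partial(c)=\delta(z)-\tilde\nu_*\xi_n$. Apply a character of $A$ defined over $K$ and use Lemma \ref{xi}.
\end{proof}

Now let $f$ be a $G$-motive and $K=E_\lambda$. Let $\mu_{HT}$ be the Hodge--Tate cocharacter of $r_\lambda$. It is the cocharacter of $G_C$ that has weight $i$ on the summands $C(-i)$.

\begin{lem}\label{HT}
There are a cocycle $z$ defining $\fP_f\otimes K$, a cocharacter $\nu$ as in Proposition \ref{finite}, and $b\in G^\circ(C)$, such that
\[
b\,r_\lambda(g)\,{}^gb^{-1}=\nu(\chi(g))^{-1}z(g).
\]
Moreover $\nu=b\mu_{HT}b^{-1}$, and $\nu$ is conjugate to $\mu$.
\end{lem}

\begin{proof}
Taking $\gr^0$ in \ref{s-nori}(b) gives an equivariant tensor isomorphism
\[
H_\lambda\otimes_KC\simeq\bigoplus_i\gr^iH_{dR}\otimes_EC(-i).
\]
Choose a basis of $\Z_p(1)$ and use \ref{s-nori}(a). The isomorphism becomes a point $x\in\fP_f(C)$, and its equivariance reads
\[
{}^gx=\mu(\chi(g))\,x\,r_\lambda(g).
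\]
We have $\mu_{HT}=x^{-1}\mu x$. Choose $y\in\fP_f(\overline K)$ in the geometric component of $x$, and write $x=yb$. The cocycle $z$ of $y$ and the cocharacter $\nu=y^{-1}\mu y$ have the stated properties. The condition on ${}^g\nu$ holds because $\mu$ is defined over $K$.
\end{proof}

\subsection{The invariant $\kappa$}

Let $G$ be a connected group over $K$. Recall that $\pi_1(G)$ is the quotient of the cocharacter lattice of the reductive quotient of $G$ by its coroot lattice. The subgroup $n\pi_1(G)$ defines a central isogeny $G_n\to G$ over $K$. For this isogeny $Y=\pi_1(G)/n$, and $[\nu]$ is the usual class of $\nu$. Passing to the limit over $n$ in $\inv\partial$, we get
\[
\kappa(c)\in\pi_1(G)_{\Gamma_K}\otimes\widehat\Z
\]
for every continuous cocycle $c$ in $G(C)$.

\begin{lem}\label{kappa}
The map $\kappa$ is injective on $H^1(K,G)$.
\end{lem}

\begin{proof}
The unipotent radical does not affect $H^1$, so we may take $G$ reductive. By twisting and \eqref{add}, it suffices to show that a torsor $P$ with $\kappa(P)=0$ is trivial. Such a torsor lifts to every $G_n$.

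Kottwitz \cite[Theorem 1.2]{K} identifies $H^1(K,G)$ with the torsion subgroup of $\pi_1(G)_{\Gamma_K}$, functorially for central isogenies. Choose $m$ such that $L=m\pi_1(G)$ is torsion free, and let $m'$ kill the torsion of $L_{\Gamma_K}$. The inclusion $m'L\subset L$ is isomorphic to multiplication by $m'$ on $L$. So the map $H^1(K,G_{mm'})\to H^1(K,G_m)$ is trivial, and $P$ is trivial.
\end{proof}

\section{Twists by polarized Hodge structures}\label{s-real}

Let $\lambda$ be a real place, and extend coefficients to $\R$ along $\lambda$. The functors $\omega_1=H_B\otimes_{E,\lambda}\R$ and $\omega_2=H_\lambda$ are the real Betti realizations for the two embeddings $\sigma$ and $\lambda$ of the base field. Their Hodge cocharacters are $\mu_\lambda$ and, by \ref{s-nori}(c), $\mu$.

\begin{lem}\label{pol}
Let $N$ be a pure motive of weight $w$ with real coefficients. There is a morphism $\phi:N\otimes N\to\R(-w)$ that polarizes both $\omega_1(N)$ and $\omega_2(N)$.
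\end{lem}

\begin{proof}
The motive $N$ embeds in $N_0\otimes\R$ for a motive $N_0$ with rational coefficients. Applying $\gr^W_w$, we may take $N_0$ pure. Polarizations restrict to subobjects, so by \ref{s-nori}(d) we may assume $N=h^i(V)(j)\otimes\R$. Choose an ample class on $V$ over $E$. The cup product, the trace and the Lefschetz operator are morphisms of motives, so the primitive decomposition is motivic. Let $\phi$ be the sum of the Hodge--Riemann forms on its pieces. The signs in these forms depend only on the degrees, and not on the embedding of $E$.
\end{proof}

\begin{prop}\label{real}
Let $f$ be a $G$-motive. The conjugacy classes of $\mu_\lambda$ and $\mu$ have commuting representatives in $G_\C$ with the following properties.
\begin{enumerate}
\item The cocharacter $\nu=\mu\mu_\lambda^{-1}$ maps the unit circle into $G(\R)$.
\item The $G_\R$-torsor $\mathbf{Isom}^\otimes(\omega_1,\omega_2)$ is given by the cocycle that sends complex conjugation to $\nu(-1)$.
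\end{enumerate}
\end{prop}

\begin{proof}
By \ref{s-nori}(a), each $\omega_k$ is isomorphic over $\R$ to $\omega_k\circ\gr^W$. Over $\C$, Deligne's splitting of a mixed Hodge structure gives such an isomorphism that also respects Hodge filtrations. So passing to $\gr^W$ changes neither the torsor nor the two conjugacy classes. It is therefore enough to treat the group $H=\mathbf{Aut}^\otimes(\omega_1)$ of the category generated by $\R(1)$ and by a sum $N=\bigoplus N_w$ of pure motives.

Choose $\phi_w$ on $N_w$ as in Lemma \ref{pol}. On $\omega_k\otimes\C$, let $\iota_k$ be complex conjugation of the coefficients. Let $\mu_k(t)$ and $u_k(t)$ act on the part of type $(p,q)$ by $t^p$ and $t^{p-q}$. Put $a_k=u_k(i)\iota_k$. This is an antilinear tensor automorphism, and $a_k^2=(-1)^w$ in weight $w$. The forms $(2\pi i)^w\phi_w(x,a_ky)$ add up to a positive definite Hermitian form $\langle x,y\rangle_k$ on $\omega_k(N)\otimes\C$.

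Choose a tensor isomorphism $\omega_1\otimes\C\simeq\omega_2\otimes\C$ and use it as an identification. After composing it with a value of the weight cocharacter, we may assume that it is the identity on the Tate object. Then $g=a_2a_1^{-1}\in H(\C)$ acts trivially on the Tate object, so it preserves each $\phi_w$. Therefore
\[
\langle x,y\rangle_2=\langle g^{-1}x,y\rangle_1,
\]
and $g$ is diagonalizable with positive eigenvalues. Their positive square roots satisfy the same multiplicative relations, so $g^{1/2}\in H(\C)$. From $a_2^2=a_1^2$ we get $a_1ga_1^{-1}=g^{-1}$. Hence $a_1g^{1/2}a_1^{-1}=g^{-1/2}$, and $a_2=g^{1/2}a_1g^{-1/2}$. Changing the identification by $g^{1/2}$, we may assume that $a_1=a_2=a$.

The elements of $H(\C)$ that commute with $a$ and act trivially on the Tate object preserve $\langle\ ,\ \rangle_1$. They form a compact Lie group $U$. Both $u_1$ and $u_2$ map the unit circle into $U$. After changing the identification by an element of $U$, their images lie in one maximal torus $T$ of $U$.

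Now $\mu_k^2$ is the product of $u_k$ and the central weight cocharacter. So $\mu_1$ and $\mu_2$ commute, and $\nu=\mu_2\mu_1^{-1}$ satisfies $\nu^2=u_2u_1^{-1}$. Thus $\nu$ maps the unit circle into $T$. Elements of $T$ commute with $a$ and with $u_1(i)$, hence with $\iota_1$. This proves (1). Finally
\[
\iota_2=u_2(i)^{-1}u_1(i)\,\iota_1=\nu(-1)\,\iota_1,
\]
which proves (2).
\end{proof}

\begin{cor}\label{realcor}
The torsor $\fP_f\otimes_{E,\lambda}\R$ is given by the cocycle $F_\lambda\nu(-1)$, and
\[
\inv_\lambda\delta(\fP_f)=\inv_\lambda\partial(r_\lambda)+[\mu]-[\mu_\lambda].
\]
\end{cor}

\begin{proof}
By \ref{s-nori}(c), the real de Rham functor is the fixed part of $F_\lambda\iota_2=F_\lambda\nu(-1)\iota_1$. This gives the first assertion. By \eqref{add}, it remains to show that $\inv\delta(\nu(-1))=[\nu]$.

Write $\nu(e^{i\theta})=\exp(\theta X)$ with $X$ in the real Lie algebra of $G$, which is also that of $\widetilde G$. The element $\exp(\pi X)\in\widetilde G(\R)$ lifts $\nu(-1)$. So the boundary class is represented by
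\[
\exp(2\pi X)=\tilde\nu(e^{2\pi i/n})\in A(\R).
\]
A character $\psi$ of $A$ defined over $\R$ sends this element to the sign $e^{2\pi i[\nu](\psi)}$. The corresponding Brauer class has invariant $[\nu](\psi)$.
\end{proof}

\section{Period torsors}\label{s-main}

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{main}]
For finite $\lambda$, combine Lemma \ref{HT} with Proposition \ref{finite}. For real $\lambda$, use Corollary \ref{realcor}.

The global class $\delta(\fP_f)$ vanishes at almost all places, and $e_p[\mu]=0$ for $p\nmid n$. So almost all $\partial(r_\lambda)$ vanish. For each character $\psi$ of $A$ defined over $E$, the invariants of the Brauer class $\psi_*\delta(\fP_f)$ add up to zero. The reciprocity law follows, since $\sum_{\lambda\mid p}[E_\lambda:\Q_p]=[E:\Q]$ and $\sum_pe_p[\mu]=[\mu]$.
\end{proof}

\subsection{Orthogonal motives}

\begin{proof}[Proof of Theorem \ref{orth}]
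Apply Theorem \ref{main} to the Pin extension of $\mathbf O(q_B)$. At a real place, the cocycle $\nu(-1)$ lies in $\mathbf{SO}(q_B)$. This group acts on the Pin group by conjugation exactly as it acts by functoriality of Clifford algebras. So the twisted extension is the Pin extension of the form $q_\lambda$ on $H_\lambda(M)$, and \eqref{pin} applies at every place.

By Section \ref{s-pin} we have $[\mu]=h/2$ and $[\mu_\lambda]=h_\lambda/2$. The class $(-1,-1)$ has invariant $[E_\lambda:\Q_2]/2$ above $2$, invariant $1/2$ at the real places, and invariant $0$ elsewhere. The formula follows.
\end{proof}

Taking determinants in Lemma \ref{HT} recovers the local identity of \cite{CM} in degree one:
\begin{equation}\label{one}
\delta^1_q(\fP_M)_\lambda=\det r_\lambda\qquad\text{for all finite }\lambda.
\end{equation}
We obtain an isometry criterion over every number field.

\begin{cor}
The forms $q_B$ and $q_{dR}$ are isometric if and only if the following conditions hold.
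\begin{enumerate}
\item For each finite $\lambda$, the character $\det r_\lambda$ is trivial and $sw_2(r_\lambda)+sp_2(r_\lambda)=h\cdot(-1,-1)_\lambda$.
\item For each real $\lambda$, the forms $q_B\otimes_{E,\lambda}\R$ and $q_\lambda(x,F_\lambda y)$ have the same signature.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{one} and Theorem \ref{orth}, condition (1) says that $\delta^1_q$ and $\delta^2_q$ vanish at $\lambda$. By \cite[Theorem 1.1]{CM}, this means that the two forms have the same discriminant and Hasse--Witt invariant there. By \ref{s-nori}(c), the form $q_\lambda(x,F_\lambda y)$ is isometric to $q_{dR}\otimes_{E,\lambda}\R$. Apply the Hasse--Minkowski theorem.
\end{proof}

\subsection{The class of the torsor}

\begin{proof}[Proof of Theorem \ref{torsor}]
For (1), apply Theorem \ref{main} to all the isogenies $G_n\to G$ and use Lemma \ref{kappa}. Part (2) is in Corollary \ref{realcor}.

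The kernel of $H^1(E,G)\to\prod_\lambda H^1(E_\lambda,G)$ depends only on the Galois module $\pi_1(G)$, so it is the same for all inner forms of $G$ \cite{B}. If it is trivial, twisting shows that the map is injective. For the examples given after the theorem, see \cite{B,San}.
\end{proof}

For a disconnected group we compare $r_\lambda$ with a cocycle having the same image in the group of components.

\begin{thm}\label{disconnected}
Let $G$ be arbitrary and $\lambda\mid p$. A $G$-torsor over $E_\lambda$ is isomorphic to $\fP_f\otimes E_\lambda$ if and only if it is defined by a cocycle $z'$ congruent to $r_\lambda$ modulo $G^\circ$ such that
\[
\kappa(r_\lambda z'^{-1})+[E_\lambda:\Q_p]\,e_p[\mu_{HT}]=0,
\]
where $\kappa$ is the invariant for the connected group ${}_{z'}G^\circ$.
\end{thm}

\begin{proof}
Take $z$, $\nu$ and $b$ from Lemma \ref{HT}. The cocycle $z$ is congruent to $r_\lambda$ modulo $G^\circ$. Let $z'$ be any cocycle with this property. In ${}_{z'}G^\circ(C)$, the element $b$ makes $r_\lambda z'^{-1}$ cohomologous to $\nu(\chi)^{-1}zz'^{-1}$. By Proposition \ref{finite}, the left side of the equation is $\kappa(zz'^{-1})$. If it vanishes, then $z$ and $z'$ are cohomologous by Lemma \ref{kappa}. For the converse, take $z'=z$.
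\end{proof}

At most places the torsor depends only on the residual representation, whatever the Hodge numbers and the reduction of the motive.

\begin{cor}
Let $\lambda\mid p$. Suppose that $G$ has a connected reductive model over $\mathcal O_\lambda$, and that $\pi_1(G)_{\Gamma_\lambda}$ has no $p$-torsion. If the representations $r_\lambda$ of two $G$-motives take values in $G(\mathcal O_\lambda)$ and agree modulo $\lambda$, then their period torsors are isomorphic over $E_\lambda$.
\end{cor}

\begin{proof}
The invariant $\kappa$ of a torsor is killed by the degree of a splitting field, so its $p$-component is zero. For $n$ prime to $p$, the isogeny $G_n\to G$ is finite \'etale over $\mathcal O_\lambda$. We can then choose lifts of the two representations with the same reduction, and their cocycles \eqref{cob} coincide. Apply Theorem \ref{torsor}(1).
\end{proof}

\section{Global Stiefel--Whitney classes}\label{s-global}

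\subsection{The hypotheses}

\begin{defn}\label{hyp}
Let $(M,q)$ be an orthogonal motive.
\begin{enumerate}
\item It is \emph{compatible} if, for each finite place $v$, the character of the Weil--Deligne representation attached to $\rho_\lambda|_{\Gamma_v}$ has values in $E$ and is independent of the finite place $\lambda$. Places $\lambda$ with the same residue characteristic as $v$ are included.
\item It is \emph{parallel} if $\sum_{i>0}i\dim\gr^i$ has the parity of $h$ for all complex embeddings of the base field and of the coefficient field.
\item It is \emph{of Chow type over $\Q$} if it is the base change of an orthogonal motive over $\Q$ whose underlying motive is $\pi h^*(V)(j)$. Here $V/\Q$ is smooth and projective, and $\pi$ is an algebraic correspondence with coefficients in $E$ that acts on cohomology as a projector killing the odd degrees.
\end{enumerate}
\end{defn}

All motives are expected to be compatible. A motive is parallel if it has rational coefficients or comes from $\Q$.

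\subsection{A local lemma}

We use the following lifting theorem, which rests on work of Tate, Wintenberger and Conrad; see \cite[\S\S2.1 and 3.2]{P}. Let $K/\Q_p$ be finite. Every continuous $\rho:\Gamma_K\to\mathbf{SO}_N(\overline\Q_\ell)$ lifts to $\mathbf{GSpin}_N(\overline\Q_\ell)$. If $\ell=p$ and $\rho$ is de Rham, or semistable, the lift can be chosen with the same property.

\begin{lem}\label{WD}
Let $L/\Q_\ell$ be finite and let $\rho:\Gamma_K\to\mathbf{SO}(q)(L)$ be continuous. If $\ell=p$, assume that $\rho$ is de Rham, and that for each embedding $\tau:K\to\overline L$ the sum of its positive Hodge--Tate weights has the parity of $h$.
\begin{enumerate}
\item The class $sw_2(\rho)+h\cdot c_\ell$ depends only on the character of the Weil--Deligne representation of $\rho$, and not on $\ell$.
\item If inertia acts trivially on that representation, then this class vanishes and $(sp\circ\rho)\chi_\ell^h$ is unramified.
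\end{enumerate}
\end{lem}

\begin{proof}
Choose a lift $\tilde\rho$, de Rham if $\ell=p$, and let $\theta$ be its Clifford norm. Then $sw_2(\rho)$ is the obstruction to taking a square root of $\theta$. By local class field theory, a character of $\Gamma_K$ is a square if and only if it is trivial on $\rec(-1)$. So the class in (1) corresponds to the sign
\[
\varepsilon=(\theta\chi_\ell^h)(\rec(-1)).
\]

Let $R$, $\widetilde R$ and $\Theta$ be the representations of the Weil group attached to $\rho$, $\tilde\rho$ and $\theta$. We claim that $\varepsilon=\Theta(\rec(-1))$. This is clear if $\ell\neq p$. If $\ell=p$, then on units
\[
\theta(\rec u)=\Theta(\rec u)\prod_\tau\tau(u)^{k_\tau},
\]
and $k_\tau\equiv h\bmod2$ by Section \ref{s-pin}. The claim follows from $\chi_p(\rec(-1))=(-1)^{[K:\Q_p]}$.

Another lift of $R$ changes $\Theta$ by a square, so $\varepsilon$ depends only on $R$. We can semisimplify $R$ by projecting from a parabolic subgroup to a Levi subgroup. The same operation on $\widetilde R$ leaves $\Theta$ unchanged. Over an algebraically closed field of characteristic $0$, two semisimple orthogonal representations with the same character are conjugate under the orthogonal group. That group acts on $\mathbf{GSpin}$ preserving the Clifford norm. Identifying $\overline L$ with $\C$, we obtain (1).

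In (2), the representation $R$ has an unramified lift, so $\varepsilon=1$. If $\ell\ne p$, then inertia acts on $\rho$ by unipotent elements, which have trivial spinor norm, and $\chi_\ell$ is unramified.

Let $\ell=p$ and take $\tilde\rho$ semistable. Since $k_\tau\equiv h$, we can twist it by a crystalline character so that $\theta=\chi_p^h$ on inertia. A conjugate of $\tilde\rho$ under $\Gamma_L$ differs from $\tilde\rho$ by a semistable character whose square is unramified. Such a character is unramified. So $\tilde\rho$ maps inertia into $\mathbf{GSpin}(q)(L)$, where the Clifford norm computes the spinor norm. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{global}}

(1) In both cases, the characteristic polynomial of Frobenius at almost every place is independent of $\lambda$. In the second case this follows from the theorem of Katz and Messing \cite{KM}: over a finite field, the trace of an algebraic correspondence on each $H^i$ is rational and independent of $\ell$. By Chebotarev's theorem, $\det\rho_\lambda$ is independent of $\lambda$. By \eqref{one}, this character agrees with $\delta^1_q(\fP_M)$ at every finite place. So the two are equal.

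(2) We first show that $\alpha_\lambda=sw_2(\rho_\lambda)+h\cdot c_\ell$ is independent of $\lambda$. Replacing $M$ by $M\perp\det M$ adds the square of $sw_1(\rho_\lambda)$, which is independent of $\lambda$. So for this step we may assume that the determinant is trivial.

At a real place $v$ we have $(\alpha_\lambda)_v=sw_2(r_v)+h\cdot(-1,-1)_v$. Indeed $sw_2$ of an involution depends only on the multiplicity of the eigenvalue $-1$, and this is the same in the Betti and $\lambda$-adic realizations. If $M$ is compatible and parallel, Lemma \ref{WD}(1) deals with the finite places.

If $M$ is of Chow type over $\Q$, we form $\alpha_\lambda$ in $H^2(\Q,\Z/2\Z)$. By \cite[Theorem 0.1]{S03}, the alternating trace on $\ell$-adic cohomology of a correspondence composed with an element of the Weil group at $p$ is rational and independent of $\ell\ne p$. Let $\lambda'$ lie above a prime $\ell'\ne\ell$ of good reduction for $V$. By Lemma \ref{WD}(1), the classes $\alpha_\lambda$ and $\alpha_{\lambda'}$ agree outside $\ell$ and $\ell'$. Both vanish at $\ell'$ by Lemma \ref{WD}(2). The reciprocity law for the Brauer group shows that they agree at $\ell$ too. Varying $\lambda'$ gives the independence.

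Return to the given $M$, and call the common class $\alpha$. Let $v\mid p$. The computation that gave \eqref{pin}, applied to $\Gm$, and Lemma \ref{xi} show that $c_p+sp_2(\chi_p)=(-1,-1)$ over $E_v$. Theorem \ref{orth} therefore gives
\[
\delta^2_q(\fP_M)_v=\bigl(sw_2(r_v)+h\cdot c_p\bigr)+\bigl(sp_2(r_v)+h\cdot sp_2(\chi_p)\bigr)=\alpha_v+sp_2(s_v|_{\Gamma_v}).
\]
At a real place $v$ we have $h_v\equiv h$, and Theorem \ref{orth} gives the same equality. This proves (2).

(3) There is a finite set $S$ of places outside which inertia acts trivially on the Weil--Deligne representations of all the $\rho_\lambda$. Apply Lemma \ref{WD}(2) to $M\perp\det M$. It shows that every $s_\lambda$ with $\lambda$ finite is unramified outside $S$. So these characters all factor through one finite abelian group $\Delta$ of exponent $2$.

For an isometry $g$ of $q_B\otimes E_\lambda$, Zassenhaus's formula \cite{Za} gives
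\[
sp(g)=\det\frac{1+g}2\qquad\text{or}\qquad sp(g)=\det(q_B)\det\frac{1-g}2,
\]
whenever the right side is non-zero. Let $\gamma\in\Delta$. There are infinitely many places $v$ with Frobenius $\gamma$ to which one of these formulas applies. Each gives an element $a_v\in E^\times$ whose class is $s_\lambda(\gamma)$ for all $\lambda$ of residue characteristic different from that of $v$.

An element of $E^\times$ that is a square at almost all places is a square. So the class $s(\gamma)$ of $a_v$ in $E^\times/E^{\times2}$ is independent of $v$ and multiplicative in $\gamma$. It induces $s_\lambda$ for every finite $\lambda$.

At a real place $v$, the involution $F_v$ acts on Betti cohomology with coefficients in $E$. Comparing with the $\lambda$-adic realizations, we see that $s$ sends complex conjugation to $(-1)^hsp(F_v)$. Hence the sum in (2) is the image of $sp_2(s)$. \qed

\section{Examples}\label{s-ex}

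\subsection{The term above $2$}

Let $E=\Q$ and $M=\Q(1)\oplus\Q(-1)$ with its hyperbolic form. The motivic Galois group is $\Gm$, so the period torsor is trivial. Here $h=1$.

We can compute the local term at $2$ directly. We have $sw_2(r_2)=c_2\neq0$, because $\chi_2(\rec(-1))=-1$. The spinor norm of $r_2$ is $\chi_2$ modulo squares. This equals $(-1)^a5^b$, where $a$ and $b$ are the additive characters of $\Q_2(\sqrt{-1})$ and $\Q_2(\sqrt2)$. Both $(-1,-1)$ and $(5,2)$ are non-zero over $\Q_2$, so
\[
sp_2(r_2)=(-1,-1)+(5,2)=0.
\]
Thus the right side of \eqref{CM} is non-zero at $2$, as Theorem \ref{orth} predicts. The same correction occurs for $h^2(V)(1)$ when $V$ is a K3 surface over $\Q$.

The term comes from the factor $\nu(\chi)^{-1}$ in Lemma \ref{HT}. That factor is missing in the proof of \cite[Theorem 1.3]{CM}, where an isometry defined over $\overline K$ is taken to respect the filtrations.

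\subsection{The term at the real places}

Let $E=\Q(\sqrt5)\subset\R$ and $\zeta=e^{2\pi i/5}$. Let $J$ be the Jacobian of the curve $y^2=x^5+1$, with the automorphism $[\zeta]$ induced by $x\mapsto\zeta x$. The correspondence $[\zeta]^*+[\zeta^{-1}]^*$ is defined over $E$ and is self-adjoint on $h^2(J)(1)$. Let $M$ be its eigenspace for the eigenvalue $\zeta^2+\zeta^{-2}\in E$, with the cup product form.

The automorphism acts on $dx/y$ and $x\,dx/y$ by $\zeta$ and $\zeta^2$. So its eigenvalues are $\zeta^3$ on $H^{2,0}$, $\zeta^2$ on $H^{0,2}$, and $1,1,\zeta,\zeta^{-1}$ on $H^{1,1}$. Hence $h=h_\sigma=1$.

At the other real place $\lambda$, the space $M_B\otimes_{E,\lambda}\C$ is the eigenspace for $\zeta+\zeta^{-1}$, and so $h_\lambda=0$. The prime $2$ is inert in $E$, so it contributes no correction. By Theorem \ref{orth}, the two sides of \eqref{CM} differ at the single place $\lambda$. In particular the right side of \eqref{CM} is not a global class.

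\subsection{A locally trivial period torsor}

Let $E=\Q$, let $L=\Q(\sqrt{13},\sqrt{17})$, and let $G$ be the torus of elements of norm one in $L$. The character of $\Q(\sqrt5)$, with values in $\{\pm1\}\subset G$, defines an Artin $G$-motive $f$. Its period torsor has cocycle $g\mapsto g(\sqrt5)/\sqrt5$. Its class in $H^1(\Q,G)=\Q^\times/N(L^\times)$ is therefore $(\sqrt5)^4=25$.

The number $25$ is a norm from $L$ at every place, but it is not a global norm \cite[Exercise 5]{CF}. So $\fP_f$ is non-trivial, although $\mu$ and all the classes $\partial(r_\lambda)$ are trivial for every extension \eqref{ext}. The Hasse principle cannot be omitted from Theorem \ref{torsor}.

\end{document}
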